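\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dima}{dim_A}

\title[Beyond Muckenhoupt weights]{Sobolev bounds for maximal operators\\ beyond Muckenhoupt weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the centered Hardy--Littlewood maximal operator on the Sobolev spaces $W^{s,p}(\mu)$, $0<s\le1$, of a doubling measure $\mu$ on $\R^n$. We attach to $\mu$ an index $\tau_p$, which vanishes for $A_p$ weights. The operator is shown to be bounded if and only if $\tau_p<s$, provided that $s$ or $\tau_p$ lies below an explicit threshold. The threshold cannot be raised in general, and it disappears for Lipschitz kernels. As an application we determine sharp ranges of distance weights in Kinnunen's gradient inequality.
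\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following question: for which weights does the centered maximal operator
\[
Mf(x)=\sup_{r>0}\fint_{B(x,r)}|f(z)|\,dz
\]
preserve weighted Sobolev regularity? Let $\mu$ be a doubling measure on $\R^n$, and write
\[
|f|_{s,p}^p=\iint\frac{|f(x)-f(y)|^p}{|x-y|^{sp}}\,\frac{d\mu(y)\,d\mu(x)}{\mu(B(x,|x-y|))}\quad(0<s<1),
\qquad |f|_{1,p}^p=\int|\nabla f|^p\,d\mu\,.
\]
For $s=1$ the measure is always given by a weight, $d\mu=w\,dx$. We say that $M$ is \emph{bounded on $W^{s,p}(\mu)$} if $|Mf|_{s,p}\le C|f|_{s,p}$ for every compactly supported Lipschitz function $f$. As in Muckenhoupt's theorem, the averages that define $M$ are taken with respect to the Lebesgue measure.

The usual route to such a bound is a pointwise inequality like $|\nabla Mf|\le M|\nabla f|$, followed by Muckenhoupt's theorem. This requires $w\in A_p$. We show that the $A_p$ condition is not necessary, and we identify its replacement. Take a dyadic cube, cut it into $2^{kn}$ equal cubes, and spread the mass of $\mu$ uniformly in each of them. The $A_p$ products of the resulting weights grow at worst exponentially in $k$, and we denote the rate by $2^{kp\tau_p}$; see Definition \ref{d.index}. For an $A_p$ weight we have $\tau_p=0$.

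A second parameter describes the concentration of $\mu$ near hyperplanes. Every doubling measure admits an exponent $0<\delta\le1$ such that
\begin{equation}\label{e.slab}
\mu(\{x\in Q:\dist(x,H)\le t\ell(Q)\})\le Ct^\delta\mu(Q)
\end{equation}
for all cubes $Q$, hyperplanes $H$ and $t>0$. We fix such a $\delta$ and set
\begin{equation}\label{e.gamma}
\gamma=\frac{\delta}{\max\{2,p\}}\,.
\end{equation}
The main result of the paper is Theorem \ref{t.main}. Its simplest consequence is a necessary and sufficient condition that is valid for all doubling measures, singular ones included.

\begin{theorem}\label{t.intro}
Let $\mu$ be a doubling measure on $\R^n$, $1\le p<\infty$ and $0<s\le\gamma$. Then $M$ is bounded on $W^{s,p}(\mu)$ if and only if $\tau_p<s$.
\end{theorem}

Theorem \ref{t.main} covers every $0<s<1$, and also $s=1$ when $p>1$ and the weight is $p$-admissible. It states that $\tau_p<s$ is necessary and that $\tau_p<\min\{s,\gamma\}$ is sufficient. In particular, if $\tau_p<\gamma$, then the characterization in Theorem \ref{t.intro} holds for all these $s$. If the characteristic function of the ball is replaced by a Lipschitz kernel, then the characterization holds with no restriction at all.

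The threshold $\gamma$ is a genuine feature of $M$. In the case $\delta=1$, Theorem \ref{t.sharp} shows that it is optimal for every $p$. The next result illustrates this in first order spaces. For $p>1$, both of the weights in it belong to $A_p$ exactly when $\alpha<n(p-1)$.

\begin{theorem}\label{t.examples}
Let $n\ge2$, $1\le p<\infty$ and $\alpha\ge0$, and consider the inequality
\begin{equation}\label{e.grad}
\int_{\R^n}|\nabla Mf|^p\,w\,dx\le C\int_{\R^n}|\nabla f|^p\,w\,dx
\end{equation}
for compactly supported Lipschitz functions $f$.
\begin{itemize}
\item[(A)] If $w=|x|^\alpha$, then \eqref{e.grad} holds if and only if $\alpha<n(p-1)+p$.
\item[(B)] If $w=\dist(x,\Z^n)^\alpha$ and $p\ge2$, then \eqref{e.grad} holds for $\alpha<n(p-1)+1$ and fails for $\alpha>n(p-1)+1$.
\end{itemize}
\end{theorem}

These two weights have the same $\tau_p$ and the same $\delta$. Hence the two parameters do not determine boundedness throughout the remaining range $\gamma\le\tau_p<s$, and we have no characterization there. The endpoint $s=p=1$ is treated only for distance weights, in Theorem \ref{t.dist}. That case, which includes $p=1$ in (A), uses the unweighted endpoint inequality from the recent preprints \cite{OA,Lo}. Nothing else in the paper depends on them.

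Let us finally review the related literature. The Sobolev regularity of $M$ goes back to Kinnunen \cite{Ki}. Local operators were treated in \cite{KLi}, and fractional smoothness in \cite{Ko}. Our starting point is the work of Luiro and V\"ah\"akangas \cite{LV}, who proved a fractional counterpart of Muckenhoupt's theorem \cite{Mu} for maximal operators with a variable upper bound on the radius. Their $A_p$ weight is a function of the difference $x-y$, so their spaces are translation invariant, and they note that this sets their framework apart from the first order weighted theory. We place the weight in the space variable and ask for necessary conditions as well; neither result contains the other. The condition $\tau_p<s$ is related in spirit to the balance conditions for two-measure Poincar\'e inequalities \cite{CW,KKLV}.

Beyond $A_p$, the operator $M$ cannot be linearized, and the proof has to use that the radius is optimal. The systematic use of optimal radii is due to Luiro \cite{Lu}. Two of our devices have counterparts in Long's extension \cite{Lo} of OpenAI's solution \cite{OA} to the planar endpoint problem of Haj\l asz and Onninen \cite{HO}. One is the use of mixtures of radii with a vanishing radial moment. The other is the estimate for the set of centers that are almost equidistant from two given points. Here they are combined with a telescoping argument over all scales, which applies to finite differences and to arbitrary doubling measures.

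\section{Notation and preliminaries}

Cubes are half-open and parallel to the axes. A cube $Q$ has center $z_Q$ and side length $\ell(Q)$, and $aQ$ is its concentric dilate. If $Q$ is dyadic, then $\D_k(Q)$ is the family of its dyadic subcubes of side length $2^{-k}\ell(Q)$. The Lebesgue measure of $A$ is $|A|$, whereas $f_A=\fint_Af\,d\mu$ is the average with respect to $\mu$. We write $p'=p/(p-1)$. The constants in $\lesssim$ and $\simeq$ may depend on $n$, on $\mu$, on the kernel and on the exponents.

The class of compactly supported Lipschitz functions is $\Lip_0$. We fix a kernel $0\le\phi\in\Lip_0$, supported in the unit ball, with $\int\phi=1$ and $\phi(0)>0$. We write
\[
M_\phi f=\sup_{r>0}\phi_r*|f|,\qquad\phi_r=r^{-n}\phi(\cdot/r).
\]
Then $M_\phi f\simeq Mf$ pointwise. Let $\cM\in\{M,M_\phi\}$ and $0\le f\in\Lip_0$. The function $\cM f$ is Lipschitz, tends to zero at infinity, and satisfies $\cM f\ge f$. If $\cM f(x)>f(x)$, then the supremum is attained at some $r>0$, which we call a \emph{best radius} at $x$. Replacing $f$ by $|f|$ does not increase our seminorms, so it suffices to consider non-negative functions.

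A Radon measure is doubling if $0<\mu(B(x,2r))\le C\mu(B(x,r))$ for all $x$ and $r$. In this case there is $D>0$ such that $\mu(Q)\le2^{kD}\mu(P)$ whenever $P\in\D_k(Q)$. To verify \eqref{e.slab}, cut $Q$ into $N^n$ equal cubes, where $N\ge2\sqrt n+2$. One of the corner cubes has distance at least $\ell(Q)/N$ from $H$, and it carries a fixed proportion $c$ of $\mu(Q)$. Remove it and repeat the procedure in the other cubes. After $k$ steps the remaining set has measure at most $(1-c)^k\mu(Q)$, and it contains every point of $Q$ whose distance from $H$ is less than $N^{-k}\ell(Q)$.

A weight $w$ is \emph{$p$-admissible} if $d\mu=w\,dx$ is doubling and there are $C,\Lambda\ge1$ such that
\[
\fint_{B(x,r)}|f-f_{B(x,r)}|\,d\mu\le Cr\bigg(\fint_{B(x,\Lambda r)}|\nabla f|^p\,d\mu\bigg)^{1/p}
\]
for all balls and all Lipschitz functions $f$; see \cite{HKM}. We will use the following theorem of Keith and Zhong \cite{KZ}.

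\begin{proposition}\label{p.KZ}
If $p>1$, then every $p$-admissible weight is $p_0$-admissible for some $1\le p_0<p$.
\end{proposition}

The Assouad dimension $\dima(E)$ is the infimum of those $\lambda\ge0$ for which $E\cap B(x,R)$ can be covered by $C_\lambda(R/r)^\lambda$ balls of radius $r$ whenever $x\in E$ and $0<r<R$. A set in $\R^n$ is porous if and only if its Assouad dimension is less than $n$, see \cite{Luu}.

\section{Weighted Sobolev spaces and the index $\tau_p$}

\begin{definition}\label{d.index}
Let $\mu$ be a doubling measure and $1\le p<\infty$. For $k\ge0$ let
\[
a_p(k)=\sup_{Q\text{ dyadic}}\bigg\|\bigg(\frac{|P|}{|Q|}\Big(\frac{\mu(Q)}{\mu(P)}\Big)^{1/p}\bigg)_{P\in\D_k(Q)}\bigg\|_{\ell^{p'}},
\qquad
\tau_p=\lim_{k\to\infty}\frac{\log_2a_p(k)}k\,.
\]
\end{definition}

We have $1\le a_p(k+l)\le a_p(k)a_p(l)<\infty$, so the limit exists and is non-negative. The $p$th power of the $\ell^{p'}$ norm above is the $A_p$ product, over $Q$, of the weight that equals $\mu(P)/|P|$ on each $P$. If $\tau>\tau_p$, then H\"older's inequality gives
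\begin{equation}\label{e.holder}
\sum_{P\in\D_k(Q)}t_P\frac{|P|}{|Q|}\lesssim2^{k\tau}\bigg(\sum_{P\in\D_k(Q)}t_P^p\,\frac{\mu(P)}{\mu(Q)}\bigg)^{1/p},\qquad t_P\ge0.
\end{equation}
For $1\le q<p$, the $\ell^{q'}$ norm is dominated by the $\ell^{p'}$ norm, and therefore
\begin{equation}\label{e.open}
\tau_q\le\tau_p+D(1/q-1/p).
\end{equation}

\begin{example}
Let $\mu$ be the $1$-periodic measure on $\R$ that distributes the mass of each $4$-adic interval of length at most one among its children in the proportions $\frac18,\frac38,\frac38,\frac18$. This measure is doubling and singular. We may take $\delta=\frac12$, and $a_2(2k)^2\simeq(4/3)^k$. Thus $\tau_2=\frac14\log_2\frac43<\gamma$. By Theorem \ref{t.main}, the operator $M$ is bounded on $W^{s,2}(\mu)$, $0<s<1$, exactly when $s>\frac14\log_2\frac43$.
\end{example}

Our test functions will be sums of bumps.

\begin{lemma}\label{l.bump}
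Let $P$ range over a finite family of dyadic cubes. Suppose that $\psi_P\in\Lip_0$ is supported in $3P$ and that $|\psi_P|+\ell(P)|\nabla\psi_P|\le t_P$. If $0<s<1$, then
\begin{equation}\label{e.bump}
\Big|\sum_P\psi_P\Big|_{s,p}^p\lesssim\sum_Pt_P^p\,\ell(P)^{-sp}\mu(P).
\end{equation}
The same holds for $s=1$ if all the cubes have the same size.
\end{lemma}

\begin{proof}
The last claim follows from bounded overlap. Let $s<1$, fix $0<\eta<\min\{s,1-s\}$, and write $\rho_P=|x-y|/\ell(P)$. We have $|\psi_P(x)-\psi_P(y)|\lesssim t_P\min\{1,\rho_P\}$, and only boundedly many of these differences are non-zero in each generation. By H\"older's inequality,
\[
\Big|\sum_P(\psi_P(x)-\psi_P(y))\Big|^p\lesssim\sum_Pt_P^p\min\{\rho_P^{\eta},\rho_P^{1-\eta}\}^p\big(\chi_{3P}(x)+\chi_{3P}(y)\big).
\]
Since $\mu(B(x,|x-y|))\simeq\mu(B(y,|x-y|))$, integration over dyadic annuli gives \eqref{e.bump}.
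\end{proof}

Conversely, every $f\in\Lip_0$ can be decomposed into bumps by the standard discrete convolutions, cf.\ \cite{KLa}. For each $j\in\Z$ choose a smooth partition of unity $\{\varphi_P\}$, indexed by the dyadic cubes of side length $2^{-j}$, such that $\varphi_P\ge0$ is supported in $2P$ and $|\nabla\varphi_P|\lesssim2^j$. Put
\[
E_jf=\sum_{\ell(P)=2^{-j}}f_P\varphi_P,\qquad g_P=\varphi_P(E_{j+1}f-E_jf),\qquad o_P=\fint_{5P}|f-f_{5P}|\,d\mu\,.
\]
On $2P$, doubling gives $|E_if-f_{5P}|+\ell(P)|\nabla E_if|\lesssim o_P$ for $i\in\{j,j+1\}$. Hence
\begin{equation}\label{e.decomp}
f=E_jf+\sum_{\ell(P)\le2^{-j}}g_P,\qquad|g_P|+\ell(P)|\nabla g_P|\lesssim o_P\,.
\end{equation}
The series converges uniformly, because $o_P\lesssim\|\nabla f\|_\infty\ell(P)$.

For a dyadic cube $Q$ and $i\ge0$, let $\F_i(Q)$ be the family of dyadic cubes $P\subset9Q$ with $\ell(P)=2^{-i}\ell(Q)$. Let $\F(Q)$ be the union of these families, and define
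\[
\theta_i(Q)=\sum_{P\in\F_i(Q)}o_P\frac{|P|}{|Q|},\qquad\Theta(Q)=\sum_{i\ge0}\theta_i(Q).
\]
Suppose that $\ell(Q)=2^{-j}$, $x\in Q$ and $B=B(x,2\ell(Q))$. Only the cubes of $\F(Q)$ contribute to \eqref{e.decomp} on $B$, and so
\begin{equation}\label{e.local}
\sup_B\big(|E_jf-f_{5Q}|+\ell(Q)|\nabla E_jf|\big)+\fint_B|f-f_{5Q}|\,dz\lesssim\Theta(Q).
\end{equation}
Finally, if $0<s<1$, then
\begin{equation}\label{e.besov}
\sum_P\frac{o_P^p\,\mu(P)}{\ell(P)^{sp}}\le\sum_P\frac1{\ell(P)^{sp}}\int_{5P}|f-f_{5P}|^p\,d\mu\lesssim|f|_{s,p}^p\,.
\end{equation}
This follows from Jensen's inequality, since the sum of $\ell(P)^{-sp}\mu(P)^{-1}$ over the cubes with $x,y\in5P$ is at most $C|x-y|^{-sp}\mu(B(x,|x-y|))^{-1}$.

\section{A boundedness result for $M$}

We can now state the main result in full.

\begin{theorem}\label{t.main}
Let $\mu$ be a doubling measure on $\R^n$. Assume either that $0<s<1$ and $1\le p<\infty$, or that $s=1$, $1<p<\infty$ and $\mu$ is given by a $p$-admissible weight. Let $\gamma$ be as in \eqref{e.gamma}.
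\begin{itemize}
\item[(A)] If $M$ is bounded on $W^{s,p}(\mu)$, then $\tau_p<s$.
\item[(B)] If $\tau_p<\min\{s,\gamma\}$, then $M$ is bounded on $W^{s,p}(\mu)$.
\item[(C)] The operator $M_\phi$ is bounded on $W^{s,p}(\mu)$ if and only if $\tau_p<s$.
\end{itemize}
\end{theorem}

The proof occupies the whole section. Its core is the pointwise estimate in Proposition \ref{p.pointwise}, which is then integrated in Lemma \ref{l.bisector}. We first deal with the necessity.

\begin{proposition}\label{p.necessary}
Under the assumptions of Theorem \ref{t.main}, if $\cM\in\{M,M_\phi\}$ is bounded on $W^{s,p}(\mu)$, then $\tau_p<s$.
\end{proposition}

\begin{proof}
Write $d_Q=\mu(Q)|Q|^{-p}\ell(Q)^{-sp}$. Let $0\le f\in\Lip_0$ be supported in a dyadic cube $Q$, and let $I=\int f\,dx$. There are constants $c>0$ and $A\ge3$ such that, for every dyadic $Q'\supset Q$, we have $\cM f\ge2cI/|Q'|$ on $Q'$ and $\cM f\le cI/|Q'|$ outside $AQ'$. The sets $Q'\times(2AQ'\setminus AQ')$ have bounded overlap, and both factors have measure comparable to $\mu(Q')$. Hence
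\begin{equation}\label{e.lower}
|\cM f|_{s,p}^p\gtrsim I^p\sum_{Q'\supset Q}d_{Q'}\quad(s<1),\qquad|\cM f|_{1,p}^p\gtrsim I^pd_Q\,.
\end{equation}
The second bound comes from the Poincar\'e inequality, which is not used elsewhere in this proof. For each $P$, fix $0\le\psi_P\le1$ supported in $P$, with $|\nabla\psi_P|\lesssim\ell(P)^{-1}$ and $\int\psi_P\,dx\simeq|P|$. We will use the following elementary fact:
\begin{equation}\label{e.geometric}
\text{if } u_k\ge0\text{ and }\sum_{j\ge k}u_j\le Ku_k\text{ for all }k\ge0,\text{ then }u_k\le K(1-1/K)^ku_0\,.
\end{equation}

\textbf{Case $p=1$.} Here $s<1$. Taking $f=\psi_Q$ and using Lemma \ref{l.bump}, we get $\sum_{Q'\supset Q}d_{Q'}\le Kd_Q$ for every $Q$. By \eqref{e.geometric}, $d_Q\le K(1-1/K)^kd_P$ for $P\in\D_k(Q)$. This says that $a_1(k)\le K(1-1/K)^k2^{ks}$, and so $\tau_1<s$.

\textbf{Case $p>1$.} Put $c_P=d_P^{-1/(p-1)}$ and $t_P=c_P/|P|$. Then
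\[
t_P^p\,\ell(P)^{-sp}\mu(P)=c_P,\qquad a_p(k)^{p'}=2^{ksp'}\sup_Q\sum_{P\in\D_k(Q)}\frac{c_P}{c_Q}\,.
\]
By \eqref{e.geometric}, it suffices to show that $\sum_{P\subset Q}c_P\lesssim c_Q$ for every dyadic $Q$.

Let $\mathcal P$ consist of the first $N$ generations of subcubes of $Q$. Let $\mathcal S$ be the family of those $P\in\mathcal P$ for which $t_P\ell(P)^{-1/2}\ge t_{P'}\ell(P')^{-1/2}$ whenever $P\subset P'\subset Q$. Each $P\in\mathcal P$ is contained in some $P'\in\mathcal S$ with $t_P\le t_{P'}(\ell(P)/\ell(P'))^{1/2}$. Therefore
\[
\sum_{P\in\mathcal P}c_P=\sum_{P\in\mathcal P}t_P|P|\lesssim\sum_{P\in\mathcal S}c_P=:S.
\]
Let $f=\sum_{P\in\mathcal S}t_P\psi_P$, so that $I\simeq S$. We claim that $|f|_{s,p}^p\lesssim S$. For $s<1$ this is Lemma \ref{l.bump}. For $s=1$, the numbers $t_P/\ell(P)$ increase at least by the factor $\sqrt2$ at each step of a decreasing chain in $\mathcal S$. Thus $|\nabla f|^p\lesssim\sum_{\mathcal S}(t_P/\ell(P))^p\chi_P$, and the claim follows. Now \eqref{e.lower} gives $S^pd_Q\lesssim S$, that is, $S\lesssim c_Q$. It remains to let $N\to\infty$.
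\end{proof}

The pointwise estimate needs some notation. Let $Q$ be a dyadic cube with $\ell(Q)=1$. Suppose that numbers $b_P\ge0$, $P\in\F(Q)$, are given, with $\sum b_P|P|<\infty$. For $j\ge0$ put
\[
\varepsilon_{jP}=\max\{2^{-j},\ell(P)\},\qquad w_{jP}=b_P|P|\,2^{-j}\varepsilon_{jP}^{-2}.
\]
Given $x\in Q$ and $\frac12<r\le1$, we retain only the cubes near the sphere $\partial B(x,r)$, by setting
\[
\overline w_{jP}=\begin{cases}w_{jP}&\text{if }\big||z_P-x|-r\big|\le(\sqrt n+2)\varepsilon_{jP},\\0&\text{otherwise.}\end{cases}
\]
The first alternative holds whenever $2P$ meets the shell $\{z:||z-x|-r|\le2^{1-j}\}$. Also, $\overline w_{jP}\le2\overline w_{j-1,P}$. Let $\nu_P$ be a unit vector with $z_P-x=|z_P-x|\nu_P$, and define
\[
W_j=\sum_P\overline w_{jP},\qquad V_j=\min_{|\nu|\le1}\sum_P\overline w_{jP}\big(|\nu_P-\nu|+\varepsilon_{jP}\big)\le3W_j\,.
\]
Thus $V_j$ is much smaller than $W_j$ if the mass near the sphere is concentrated at one point. For $k\ge0$ let $d\sigma_k=\sum_{\ell(P)\le2^{-k}}b_P\chi_{2P}\,dz$. We denote by $H_{z,z'}$ the perpendicular bisector of two distinct points $z,z'$, and we put
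\[
I_k(x)=(\sigma_k\times\sigma_k)\big(\{(z,z'):\dist(x,H_{z,z'})\le2^{-k}\}\big).
\]
For a given function $f$, the coefficients will be
\begin{equation}\label{e.b}
b_P=\Theta(Q)\ \text{ if }\ell(P)=1,\qquad b_P=o_P\ \text{ if }\ell(P)<1.
\end{equation}

\begin{proposition}\label{p.pointwise}
Let $0\le f\in\Lip_0$, and let $r\in(\frac12,1]$ be a best radius for $M$ at $x\in Q$. Let $k\ge3$ and $|y-x|\le h=2^{-k}$. Then, with the coefficients \eqref{e.b},
\begin{equation}\label{e.pointwise}
Mf(x)-Mf(y)\lesssim h\sum_{j=0}^kV_j+h\sqrt{W_kV_k}+\sqrt{I_k(x)}\,.
\end{equation}
\end{proposition}

\begin{proof}
Write $F=f-Mf(x)$, $B=B(x,r)$ and $v=y-x$. Let $G_P=g_P$ if $\ell(P)<1$, and let $G_P=g_P+\varphi_P(E_0f-Mf(x))$ if $\ell(P)=1$. By \eqref{e.decomp} and \eqref{e.local}, on $B(x,2)$ we have
\[
F=\sum_{P\in\F(Q)}G_P,\qquad|G_P|+\ell(P)|\nabla G_P|\lesssim b_P\chi_{2P}\,.
\]

\textbf{Consequences of maximality.} For a continuous function $G$ let
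\[
\widetilde G(\rho,\omega)=G(x+\rho\omega)\rho^{n-1},\qquad S_\rho G=\int_{S^{n-1}}\widetilde G(\rho,\omega)\,d\omega.
\]
We have $\int_{B(x,t)}F\le0$ for all $t>0$, with equality at $t=r$. Hence, for $j\ge1$, the average of $S_\rho F$ over $[r-2^{-j},r]$ is non-negative, and its average over $[r,r+2^{-j}]$ is non-positive. A convex combination of the two averages vanishes. So there is a probability measure $\pi_j$ on $[r-2^{-j},r+2^{-j}]$, with density at most $2^j$, such that the functional $T_jG=\int S_\rho G\,d\pi_j(\rho)$ satisfies $T_jF=0$.

Let $\ell(P)=2^{-i}$. The bound on the density and the estimate $|\partial_\rho S_\rho G_P|\lesssim b_P\ell(P)^{n-2}$ give, respectively,
\begin{equation}\label{e.T}
|T_jG_P|\lesssim\overline w_{jP}\quad(j\le i),\qquad|T_jG_P-S_rG_P|\lesssim\overline w_{jP}\quad(j>i).
\end{equation}

Let $\nu_j$ attain the minimum in $V_j$, and put $\xi_j=v\cdot\nu_j\in[-h,h]$. By the triangle inequality,
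\begin{equation}\label{e.chain}
|\xi_j-\xi_{j-1}|W_j\le h(V_j+2V_{j-1}).
\end{equation}
Let $\xi\in[-h,h]$ be a number to be chosen later. Write $B_\xi=B(y,r-\xi)$ and
\[
\mathcal L(G)=\int_{B_\xi}G-\int_BG+(\xi-\xi_k)T_kG+\sum_{j=1}^k(\xi_j-\xi_{j-1})T_jG.
\]
Then $\mathcal L(F)=\int_{B_\xi}F$. Since $B_\xi$ is centered at $y$ and $|B_\xi|\simeq1$, we obtain
\begin{equation}\label{e.L}
Mf(x)-Mf(y)\lesssim|\mathcal L(F)|\le\sum_P|\mathcal L(G_P)|.
\end{equation}

\textbf{An estimate for $\mathcal L(G_P)$.} Let $\ell(P)=2^{-i}$, and abbreviate
\[
e_P=|\xi-\xi_k|\overline w_{kP}+\sum_{j=1}^k|\xi_j-\xi_{j-1}|\overline w_{jP}\,.
\]
If $i\ge k$, then \eqref{e.T} gives $|\mathcal L(G_P)|\lesssim b_P|2P\cap(B\triangle B_\xi)|+e_P$.

If $i<k$, we replace $T_j$ by $S_r$ for $j>i$. These terms telescope, and \eqref{e.T} yields
\[
\mathcal L(G_P)=\int_{B_\xi}G_P-\int_BG_P+(\xi-\xi_i)S_rG_P+O(e_P).
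\]
In polar coordinates about $x$, the ball $B_\xi$ is given by $\rho<R(\omega)$, where
\[
R(\omega)=r-\xi+v\cdot\omega+O(h^2),\qquad|R(\omega)-r|\le2h.
\]
A direction $\omega$ is relevant only if $x+\rho\omega\in2P$ for some $|\rho-r|\le2h$. Such directions satisfy $|\omega-\nu_P|\lesssim\ell(P)$. They form a set of measure $O(\ell(P)^{n-1})$, and for them $|R(\omega)-r|\lesssim|v\cdot\nu_P-\xi|+h\ell(P)$. As $|\partial_\rho\widetilde G_P|\lesssim b_P/\ell(P)$ in the shell, it follows that
\[
\int_{B_\xi}G_P-\int_BG_P=\int_{S^{n-1}}(R(\omega)-r)\widetilde G_P(r,\omega)\,d\omega+O\Big(\overline w_{kP}\big(|v\cdot\nu_P-\xi|+h\ell(P)\big)\Big).
\]
Adding $(\xi-\xi_i)S_rG_P$ turns the factor $R(\omega)-r$ into $v\cdot(\omega-\nu_i)+O(h^2)$. Since $w_{iP}=b_P\ell(P)^{n-1}$, we conclude that
\[
|\mathcal L(G_P)|\lesssim h\overline w_{iP}\big(|\nu_P-\nu_i|+\ell(P)\big)+h\overline w_{kP}\big(|\nu_P-\nu_k|+\ell(P)\big)+e_P\,.
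\]
We sum over all $P$ and use \eqref{e.chain} and \eqref{e.L}. The result is
\begin{equation}\label{e.xi}
Mf(x)-Mf(y)\lesssim h\sum_{j=0}^kV_j+|\xi-\xi_k|W_k+\sigma_k(B\triangle B_\xi).
\end{equation}

\textbf{The choice of $\xi$.} The set $B\triangle B_\xi$ lies in the shell $A=\{z:||z-x|-r|\le2h\}$. If $W_k=0$, then $\sigma_k(A)=0$, and we take $\xi=\xi_k$. Otherwise, let
\[
\Delta=h\sqrt{V_k/W_k},\qquad J=[\xi_k-\Delta,\xi_k+\Delta]\cap[-h,h].
\]
Every $\xi\in J$ satisfies $|\xi-\xi_k|W_k\le h\sqrt{W_kV_k}$. Consider the continuous functions
\[
u_+(\xi)=\sigma_k(B_\xi\setminus B),\qquad u_-(\xi)=\sigma_k(B\setminus B_\xi).
\]
The function $\zeta(z)=|z-x|-|z-y|$ satisfies $|\zeta|\le h$. Moreover, $\zeta>\xi$ on $B_\xi\setminus B$, and $\zeta<\xi$ on $B\setminus B_\xi$. If $z\in A\cap2P$ and $\ell(P)\le h$, then $\zeta(z)=v\cdot\nu_P+O(h^2)$. Hence
\[
\int_A|\zeta-\xi_k|\,d\sigma_k\lesssim h^2V_k\,.
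\]
By Chebyshev's inequality, $u_+\lesssim h^2V_k/\Delta=h\sqrt{W_kV_k}$ at the right endpoint of $J$; if this endpoint is $h$, then $u_+$ even vanishes there. The same bound holds for $u_-$ at the left endpoint.

If $u_+-u_-$ has no zero in $J$, it follows that $u_++u_-\lesssim h\sqrt{W_kV_k}$ at one of the endpoints, and we choose that endpoint. Otherwise we choose $\xi\in J$ with $u_+(\xi)=u_-(\xi)$. If $z\in B_\xi\setminus B$ and $z'\in B\setminus B_\xi$, then $|z'-x|<|z-x|$ and $|z-y|<|z'-y|$. Thus $H_{z,z'}$ separates $x$ from $y$. Consequently $u_+(\xi)u_-(\xi)\le I_k(x)$, and so $\sigma_k(B\triangle B_\xi)\le2\sqrt{I_k(x)}$. In both cases \eqref{e.xi} gives \eqref{e.pointwise}.
\end{proof}

The right-hand side of \eqref{e.pointwise} is large only if the sphere passes near two separate concentrations of mass. This confines $x$ to a thin slab, which is the source of the gain $\gamma$.

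\begin{lemma}\label{l.bisector}
Let $\ell(Q)=1$, let $b_P\ge0$ be arbitrary coefficients as above, and put $\beta_i=\sum_{P\in\F_i(Q)}b_P|P|$. There are Borel functions $Z_j$ on $Q$ such that $V_j+\sqrt{W_jV_j}\lesssim Z_j(x)$ for all $x\in Q$ and $r\in(\frac12,1]$, and such that, for every $k\ge0$,
\begin{equation}\label{e.integral}
\bigg(\fint_Q\Big(\sum_{j=0}^kZ_j+2^k\sqrt{I_k}\Big)^p\,d\mu\bigg)^{1/p}\lesssim\sum_{i\ge0}2^{(1-\gamma)\min\{i,k\}}\beta_i\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$. For two cubes $P,P'$ write $\varepsilon=\varepsilon_{jP}+\varepsilon_{jP'}$ and $d=|z_P-z_{P'}|$, and let
\[
X_{PP'}=\big\{x\in Q:\big||z_P-x|-|z_{P'}-x|\big|\le(\sqrt n+2)\varepsilon\big\}.
\]
Define $Z_j\ge0$ by
\[
Z_j^2=\sum_{P,P'}w_{jP}w_{jP'}(d+\varepsilon)\chi_{X_{PP'}}\,.
\]
If $\overline w_{jP}\overline w_{jP'}\ne0$, then $x\in X_{PP'}$ and $|\nu_P-\nu_{P'}|\lesssim d+\varepsilon$. Test the minimum in $V_j$ with $\nu=\nu_{P'}$, multiply by $\overline w_{jP'}$, and sum over $P'$. This gives $V_j^2\le3W_jV_j\lesssim Z_j(x)^2$.

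If $d>0$ and $x\in X_{PP'}$, then
\[
2d\,\dist(x,H_{z_P,z_{P'}})=\big||z_P-x|^2-|z_{P'}-x|^2\big|\lesssim\varepsilon.
\]
Since $d,\varepsilon\lesssim1$ and $\delta\le1$, inequality \eqref{e.slab} implies that
\[
(d+\varepsilon)\frac{\mu(X_{PP'})}{\mu(Q)}\lesssim(d+\varepsilon)\Big(\frac{\varepsilon}{d+\varepsilon}\Big)^\delta\lesssim\varepsilon^\delta\lesssim2^{-j\delta}(2^j\varepsilon_{jP})(2^j\varepsilon_{jP'}).
\]
Let $U_j=\sum_Pw_{jP}2^j\varepsilon_{jP}=\sum_i2^{\min\{i,j\}}\beta_i$. We have shown that $\fint_QZ_j^2\,d\mu\lesssim2^{-j\delta}U_j^2$, and clearly $Z_j\lesssim U_j$ everywhere. Therefore
\[
\Big(\fint_QZ_j^p\,d\mu\Big)^{1/p}\lesssim2^{-j\gamma}U_j\,.
\]
As $0<\gamma<1$, the sum of these bounds over $j\le k$ is controlled by the right-hand side of \eqref{e.integral}.

Finally, let $m=\sigma_k(\R^n)\lesssim\sum_{i\ge k}\beta_i$. Then $I_k\le m^2$, and $\fint_QI_k\,d\mu\lesssim2^{-k\delta}m^2$ by Fubini's theorem and \eqref{e.slab}. So the $L^p$ average of $2^k\sqrt{I_k}$ is at most $C2^{(1-\gamma)k}m$.
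\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Proposition \ref{p.necessary}, only the sufficiency remains. We first prove (B). Let $0\le f\in\Lip_0$. If $Mf(x)>f(x)$, choose a best radius $r$ at $x$, and let $Q_x$ be the dyadic cube with $x\in Q_x$ and $\ell(Q_x)/2<r\le\ell(Q_x)$. We will always sum over all possible cubes, so the choice need not be measurable.

\textbf{Case $s<1$.} Fix $\tau_p<\tau<\min\{s,\gamma\}$. For the coefficients \eqref{e.b} we have $\beta_0=9^n\Theta(Q)$ and $\beta_i=\theta_i(Q)$ for $i\ge1$. After rescaling, Proposition \ref{p.pointwise} and Lemma \ref{l.bisector} provide Borel functions $D_{Q,k}\ge0$, $k\ge3$, with the following properties. If $Q_x=Q$ and $|x-y|\le2^{-k}\ell(Q)$, then $Mf(x)-Mf(y)\le D_{Q,k}(x)$. Moreover,
\begin{equation}\label{e.D}
\Big(\fint_QD_{Q,k}^p\,d\mu\Big)^{1/p}\lesssim2^{-k}\sum_{i\ge0}2^{(1-\gamma)\min\{i,k\}}\theta_i(Q).
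\end{equation}
If $Q_x=Q$ and $|x-y|>\ell(Q)/8$, we use \eqref{e.local} instead, and obtain
\[
Mf(x)-Mf(y)\le Mf(x)-f(y)\lesssim\Theta(Q)+|f(x)-f_{5Q}|+|f(x)-f(y)|.
\]
If $Mf(x)=f(x)$, then simply $Mf(x)-Mf(y)\le|f(x)-f(y)|$.

The kernel of the seminorm is symmetric up to a constant factor, so it suffices to integrate over the pairs with $Mf(x)>Mf(y)$. We integrate in $y$ over dyadic annuli and apply \eqref{e.besov}. This gives
\[
|Mf|_{s,p}^p\lesssim|f|_{s,p}^p+\sum_{k\ge0}\sum_Q\frac{\mu(Q)}{\ell(Q)^{sp}}\Big(2^{-k(1-s)}\sum_{i\ge0}2^{(1-\gamma)\min\{i,k\}}\theta_i(Q)\Big)^p,
\]
where the term $k=0$ accounts for $\Theta(Q)$. Apply \eqref{e.holder} to the $9^n$ cubes of $\F_0(Q)$ and use \eqref{e.besov} again. We find that
\[
\sum_Q\frac{\mu(Q)}{\ell(Q)^{sp}}\,\theta_i(Q)^p\lesssim2^{i(\tau-s)p}|f|_{s,p}^p\,.
\]
By Minkowski's inequality, $|Mf|_{s,p}$ is at most a constant multiple of $|f|_{s,p}$ times
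\[
1+\sum_{0\le k\le i}2^{-k(\gamma-\tau)}2^{-(i-k)(s-\tau)}+\sum_{0\le i<k}2^{-i(\gamma-\tau)}2^{-(k-i)(1-s)}<\infty.
\]

\textbf{Case $s=1$.} We have $\nabla Mf=\nabla f$ almost everywhere on $\{Mf=f\}$. Consider a point $x$ with $Mf(x)>f(x)$ at which $Mf$ is differentiable, and rescale for the moment so that $\ell(Q_x)=1$. The cubes $P\in\F_i(Q_x)$ with $\overline w_{jP}\ne0$ have total volume $O(\max\{2^{-i},2^{-j}\})$. Hence
\begin{equation}\label{e.good}
b_P\le\lambda\ell(P)\text{ for all }P\quad\Longrightarrow\quad W_j\lesssim\lambda(j+1)2^{-j}.
\end{equation}
Since $f$ is Lipschitz, it follows that $W_kV_k\to0$. Also, $\sigma_k$ has density $O(2^{-k})$, and the pairs counted in $I_k(x)$ satisfy $||z-x|-|z'-x||\le2^{1-k}$. Thus $I_k(x)=O(2^{-3k})$. We divide \eqref{e.pointwise} by $h$, take $y$ in the direction of steepest descent, and let $k\to\infty$. This yields
\begin{equation}\label{e.gradient}
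|\nabla Mf(x)|\lesssim\sum_{j\ge0}V_j\,.
\end{equation}

Define $\cN(z)=\sup\{o_P/\ell(P):z\in11P\}$. Proposition \ref{p.KZ} and the maximal function theorem for the doubling measure $\mu$ show that $\|\cN\|_{L^p(\mu)}\lesssim|f|_{1,p}$. By \eqref{e.open}, we may fix $1<q<p$ and $\tau$ such that $\tau_q<\tau<\gamma$.

Let $\lambda>0$ and $\Omega=\{\cN>\lambda\}$. Call $P$ \emph{bad} if $o_P>\lambda\ell(P)$; in this case $11P\subset\Omega$. Write $o_P=o_P'+o_P''$, where $o_P''=o_P$ for bad cubes and $o_P''=0$ for the others. This induces splittings $\theta_i=\theta_i'+\theta_i''$ and $b=b'+b''$, with $b_P'\lesssim\lambda\ell(P)$. Directly from the definitions,
\[
V_j(b)\le V_j(b'')+3W_j(b').
\]
We combine this with \eqref{e.good}, \eqref{e.gradient} and Lemma \ref{l.bisector}, and return to the original scale. We obtain Borel functions $Y_Q\ge0$ such that
\begin{equation}\label{e.Y}
|\nabla Mf(x)|\le C_0\lambda+Y_{Q_x}(x),\qquad\Big(\fint_QY_Q^q\,d\mu\Big)^{1/q}\lesssim\frac1{\ell(Q)}\sum_{i\ge0}2^{(1-\gamma)i}\theta_i''(Q).
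\end{equation}
By \eqref{e.holder} with the exponent $q$, followed by H\"older's inequality in $i$,
\begin{equation}\label{e.bad}
\int_QY_Q^q\,d\mu\lesssim\sum_{P\in\F(Q)\text{ bad}}\Big(\frac{\ell(P)}{\ell(Q)}\Big)^{\gamma-\tau}\int_P\cN^q\,d\mu\,.
\end{equation}

We sum \eqref{e.bad} over the cubes $Q\not\subset\Omega$. Fix $z\in\Omega$. Every such $Q$ with $z\in9Q$ is larger than every bad cube $P$ containing $z$, since otherwise $Q\subset11P\subset\Omega$. There are boundedly many of these cubes in each generation. Hence the sum of $(\ell(P)/\ell(Q))^{\gamma-\tau}$ over all such pairs is bounded independently of $z$. By Chebyshev's inequality,
\[
\mu\big(\{Mf>f,\ |\nabla Mf|>2C_0\lambda\}\big)\lesssim\mu(\Omega)+\lambda^{-q}\sum_{Q\not\subset\Omega}\int_QY_Q^q\,d\mu\lesssim\lambda^{-q}\int_{\{\cN>\lambda\}}\cN^q\,d\mu\,.
\]
Multiply by $\lambda^{p-1}$ and integrate over $\lambda>0$. Since $q<p$, we get
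\[
\int_{\{Mf>f\}}|\nabla Mf|^p\,d\mu\lesssim\int\cN^p\,d\mu\lesssim|f|_{1,p}^p\,.
\]
This proves (B).

\textbf{The operator $M_\phi$.} Define $Q=Q_x$ by means of a best radius $r$ for $M_\phi$. If $|x-y|\le\ell(Q)$, then \eqref{e.local} gives
\[
M_\phi f(x)-M_\phi f(y)\le\int|\phi_r(x-z)-\phi_r(y-z)|\,|f(z)-f_{5Q}|\,dz\lesssim\frac{|x-y|}{\ell(Q)}\,\Theta(Q).
\]
Thus \eqref{e.D} and \eqref{e.Y} hold for $M_\phi$ with $\gamma$ replaced by $1$. The rest of the argument is unchanged, and (C) follows.
\end{proof}

\section{Powers of distance as weights}

Throughout this section $E\subset\R^n$ is a non-empty closed set, $d=\dist(\cdot,E)$, and $\mu$ is the measure with density $w=d^\alpha$, where $\alpha\ge0$. We compute the index of these weights and settle inequality \eqref{e.grad} when $E$ has codimension greater than one. We then use periodic sets to show that $\gamma$ is optimal.

\begin{lemma}\label{l.index}
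If $\lambda=\dima(E)<n$, then $\mu$ is doubling, \eqref{e.slab} holds with $\delta=1$, and
\begin{equation}\label{e.index}
\tau_p=\frac1p\max\{0,\ \alpha-(n-\lambda)(p-1)\}.
\end{equation}
\end{lemma}

\begin{proof}
By porosity, $\mu(Q)/|Q|\simeq(\ell(Q)+d(z_Q))^\alpha\simeq\sup_Qw$. This gives the first two claims. It also gives $a_1(k)\simeq2^{k\alpha}$. Let $p>1$ and $\beta=\alpha/(p-1)$. The cubes with $\dist(Q,E)>\ell(Q)$ make a bounded contribution to $a_p(k)$. Taking the supremum over the other cubes, we have
\[
a_p(k)^{p'}\simeq\sup_Q\fint_Q\Big(2^{-k}+\frac{d(x)}{\ell(Q)}\Big)^{-\beta}dx.
\]
For $\lambda<\lambda'<n$ we have $|\{x\in Q:d(x)\le t\ell(Q)\}|\lesssim t^{n-\lambda'}|Q|$. This yields $p'\tau_p\le\max\{0,\beta-n+\lambda'\}$. Conversely, the displayed formula shows that at most $Ca_p(k)^{p'}2^{k(n-\beta)}$ cubes of $\D_k(Q)$ meet $E$. Hence $\lambda\le p'\tau_p+n-\beta$.
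\end{proof}

For $\lambda<n$ and $0<s<1$, Theorem \ref{t.main} now shows that $M$ is bounded on $W^{s,p}(\mu)$ if
\[
\alpha<(n-\lambda)(p-1)+\min\{sp,\,p/2,\,1\},
\]
and only if $\alpha<(n-\lambda)(p-1)+sp$. In the first order case, and for $\lambda<n-1$, a Hardy inequality closes the gap between the two conditions.

\begin{theorem}\label{t.dist}
Let $n\ge2$, $\lambda=\dima(E)<n-1$, $\alpha\ge0$ and $1\le p<\infty$. Then \eqref{e.grad} holds for $w=d^\alpha$ and all $f\in\Lip_0$ if and only if $\alpha<(n-\lambda)(p-1)+p$.
\end{theorem}

\begin{proof}
We use three known results.
\begin{itemize}
\item[(i)] If $p>1$ and $\lambda-n<\beta<(n-\lambda)(p-1)$, then $d^\beta\in A_p$; see \cite{DILTV}.
\item[(ii)] If $\lambda<n-1$ and $\beta\ge0$, then $\int|u|d^{\beta-1}\,dx\lesssim\int|\nabla u|d^\beta\,dx$ for all $u\in\Lip_0$; see \cite{LeV}.
\item[(iii)] $\|\nabla Mu\|_{L^p(\R^n)}\lesssim\|\nabla u\|_{L^p(\R^n)}$ for all $u\in\Lip_0$. This is \cite{Ki} for $p>1$, and \cite{OA,Lo} for $p=1$.
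\end{itemize}
Applying (ii) to $|u|^p$ and using H\"older's inequality, we get
\begin{equation}\label{e.hardy}
\int|u|^pd^{\alpha-p}\,dx\lesssim\int|\nabla u|^pd^\alpha\,dx,\qquad\alpha\ge p-1.
\end{equation}
This also holds for $u=Mf$, as we see by taking $u=\max\{Mf-t,0\}$ and letting $t\to0$.

\textbf{Necessity.} Suppose that $\alpha\ge(n-\lambda)(p-1)+p$. If $p=1$ and $f\ne0$, then $\int Mf\,d^{\alpha-1}\,dx=\infty$, and so \eqref{e.grad} fails by \eqref{e.hardy}. Let $p>1$. The second bound in \eqref{e.lower} follows from \eqref{e.hardy} when $\dist(Q,E)\le4An\ell(Q)$. For the other cubes $w$ is comparable to a constant on $2AQ$, and the bound follows from the unweighted Poincar\'e inequality. Hence the proof of Proposition \ref{p.necessary} applies, and \eqref{e.grad} would imply $\tau_p<1$. This contradicts \eqref{e.index}.

\textbf{Sufficiency.} If $\alpha<(n-\lambda)(p-1)$, then $w\in A_p$, and we use $|\nabla Mf|\le M|\nabla f|$. Otherwise $\alpha\ge p-1$, and \eqref{e.hardy} is available. Let $f\ge0$, and let $X$ be the set of points $x\notin E$ at which the supremum defining $Mf(x)$ is attained by some $r\ge d(x)/20$. For such $x$ and $r$ we have $Mf(y)\ge(1+|y-x|/r)^{-n}Mf(x)$ for all $y$. Thus $|\nabla Mf(x)|\le nMf(x)/r$ almost everywhere on $X$.

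If $p>1$, then $d^{\alpha-p}\in A_p$ by (i), and therefore
\[
\int_X|\nabla Mf|^pd^\alpha\,dx\lesssim\int(Mf)^pd^{\alpha-p}\,dx\lesssim\int f^pd^{\alpha-p}\,dx.
\]
If $p=1$, then $\alpha<1$. Since $d(x)+|x-z|\simeq d(z)+|x-z|$, we obtain
\[
\int_X|\nabla Mf|d^\alpha\,dx\lesssim\iint\frac{f(z)\,d(x)^\alpha}{(d(x)+|x-z|)^{n+1}}\,dx\,dz\lesssim\int f\,d^{\alpha-1}\,dz.
\]

Next, cover $\R^n\setminus E$ by balls $B_i=B(x_i,d(x_i)/10)$ such that the balls $3B_i$ have bounded overlap. Choose $0\le\eta_i\le1$ supported in $3B_i$, with $\eta_i=1$ on $2B_i$ and $|\nabla\eta_i|\lesssim1/d(x_i)$. On $B_i\setminus X$ we have $Mf=M(\eta_if)$, so the two gradients agree almost everywhere on this set. By (iii),
\[
\int_{B_i\setminus X}|\nabla Mf|^pd^\alpha\,dx\lesssim\int_{3B_i}\big(|\nabla f|^pd^\alpha+f^pd^{\alpha-p}\big)\,dx.
\]
We sum over $i$ and apply \eqref{e.hardy}.
\end{proof}

The last result shows that the restriction $\tau_p<\gamma$ in Theorem \ref{t.main}(B) cannot be relaxed, apart from the borderline value, when $\delta=1$. The examples realize the bisector geometry of Lemma \ref{l.bisector}.

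\begin{theorem}\label{t.sharp}
Let $n\ge2$, $1\le p<\infty$ and $\tau>1/\max\{2,p\}$. There is a $1$-admissible weight with $\delta=1$ and $\tau_p=\tau$ such that $M$ is not bounded on $W^{s,p}(\mu)$ for any $0<s\le1$.
\end{theorem}

\begin{proof}
\textbf{The weight.} If $p\ge2$, let $\mathcal C=\{0\}$ and $\lambda=0$. If $p<2$, let
\[
\mathcal C=\Big\{\sum_{i\ge1}c_i4^{-i}:c_i\in\{0,1\}\Big\},\qquad\lambda=\tfrac12.
\]
For a large constant $L=L(n)$ put
\[
E_0=\{(L+c)e_1:c\in\mathcal C\cup2\mathcal C\},\qquad E=E_0+2L\Z^n.
\]
Let $\alpha\ge0$. At scales below one, the weight $w=d^\alpha$ behaves like a translate of $\dist(\cdot,E_0)^\alpha$, and $E_0$ meets about $2^{k\lambda}$ dyadic cubes of side length $2^{-k}$. For $\ell(Q)\ge1$ we have $\mu(Q)\simeq|Q|$. Hence the proof of Lemma \ref{l.index} shows that $\mu$ is doubling, that $\delta=1$, and that \eqref{e.index} holds with the present $\lambda$.

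To prove $1$-admissibility, consider first a ball $B$ of radius $r\le1$. We may assume that $\dist(B,E_0)<r$, since away from $E$ the weight is comparable to a constant. Near $E_0$ the function $d$ is non-decreasing in $|x_2|$. With $x^*=x+r\sgn(x_2)e_2$, integration along segments therefore gives
\[
\int_B|f(x)-f(x^*)|\,d\mu\lesssim r\int_{2B}|\nabla f|\,d\mu.
\]
The points $x^*$ lie in two boxes of size comparable to $r$, contained in $\{x_2\ge r\}$ and $\{x_2\le-r\}$. Since $\mathcal C\cup2\mathcal C$ is porous in $\R$, these can be joined by a third box of comparable size that passes through a gap of $E_0$. On the union $U$ of the three boxes we have $d\simeq r$. The unweighted Poincar\'e inequality on $U$ provides a constant $a$ with $\int_B|f(x^*)-a|\,d\mu\lesssim r\int_U|\nabla f|\,d\mu$. This settles the balls with $r\le1$. Larger balls follow from this case and the discrete Poincar\'e inequality on $\Z^n$, applied to the averages over unit cubes.

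From now on $\alpha=p\tau+(n-\lambda)(p-1)$, so that $\tau_p=\tau$.

\textbf{One cell.} Let $\varepsilon=4^{-N}$ and $t=\varepsilon/200$. Let $\mathcal C_N=\mathcal C\cap\varepsilon\Z$; this set has $\varepsilon^{-\lambda}$ elements. At the points $a=(L+2c)e_1$ and $a'=(-L+c')e_1$, where $c,c'\in\mathcal C_N$, we place the dipoles
\[
\phi_t(\cdot-a)-\phi_t(\cdot-a-10te_1),\qquad\phi_t(\cdot-a')-\phi_t(\cdot-a'+10te_1).
\]
All these points belong to $E$. Let $g$ be the sum of the $2\varepsilon^{-\lambda}$ dipoles.

Let $|x|\le2$. The integral over $B(x,r)$ of the dipole at $a$ lies in $[0,1]$. It equals $1$ if $2t\le r-|x-a|\le7t$, and it vanishes unless $|r-|x-a||\le12t$. The same holds at $a'$. In particular, at most one dipole on each side contributes, and only when $|r-L|\le4$. The bisectors $H_{a,a'}=\{x_1=c+c'/2\}$ are $\varepsilon^{-2\lambda}$ distinct hyperplanes, with mutual distances at least $\varepsilon/2$. Moreover,
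\[
\dist(x,H_{a,a'})\le\big||x-a|-|x-a'|\big|\le2\dist(x,H_{a,a'}).
\]
We draw two conclusions. If $x$ is within distance $t$ of some bisector, then
\[
\fint_{B(x,r)}g\,dz\ge\frac2{|B(0,L+4)|}\quad\text{for some }r\le L+4.
\]
If $x$ has distance at least $\varepsilon/8$ from all the bisectors, then
\[
\fint_{B(x,r)}g\,dz\le\frac1{|B(0,L-4)|}\quad\text{for all }r>0.
\]
For large $L$, the first bound exceeds the second by a number $c_0>0$ independent of $\varepsilon$.

\textbf{Many cells.} Let $T$ be a large multiple of $2L$, and let $J\ge1$ be an integer. Fix $\eta\in\Lip_0$ with $0\le\eta\le1$ and $\eta=1$ on $[-2,2]^n$. Define
\[
f=\|g\|_\infty\,\eta\Big(\frac{\cdot}{JT}\Big)+\sum_{z\in T\{1,\dots,J\}^n}g(\cdot-z)\ge0.
\]
Suppose that $x\in B(z,2)$ for one of these points $z$. The other copies of $g$ change any average centered at $x$ by at most $C\|g\|_1T^{-n}$. We choose $T$, depending on $\varepsilon$, so that this is less than $c_0/4$. Then, in $B(z,2)$, the values of $Mf$ at points of the first type above exceed its values at points of the second type by at least $c_0/2$. We have $w\simeq1$ on $B(z,2)$. Thus each bisector contributes at least $c\varepsilon^{1-sp}$ to $|Mf|_{s,p}^p$, and
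\[
|Mf|_{s,p}^p\gtrsim J^n\varepsilon^{1-2\lambda-sp}.
\]
On the other hand, Lemma \ref{l.bump} gives
\[
|f|_{s,p}^p\lesssim\|g\|_\infty^p(JT)^{n-sp}+J^n\varepsilon^{-\lambda}\varepsilon^{-np-sp}\varepsilon^{n+\alpha}.
\]
The last term equals $J^n\varepsilon^{p\tau-p\lambda-sp}$, and it dominates when $J$ is large. For such $J$,
\[
\frac{|Mf|_{s,p}^p}{|f|_{s,p}^p}\gtrsim\varepsilon^{1-2\lambda+p\lambda-p\tau}=\varepsilon^{p(1/\max\{2,p\}-\tau)}.
\]
The right-hand side is unbounded as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.examples}]
Part (A) is Theorem \ref{t.dist} with $E=\{0\}$. For $p\ge2$, the set $E$ in the preceding proof is a translate of $2L\Z^n$, and \eqref{e.grad} is invariant under translations and dilations. That proof shows that $d^\alpha$ is $p$-admissible, with $\gamma=1/p$ and $p\tau_p=\max\{0,\alpha-n(p-1)\}$. It also shows that \eqref{e.grad} fails when $\tau_p>1/p$. When $\tau_p<1/p$, the inequality holds by Theorem \ref{t.main}(B).
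\end{proof}

\end{document}
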